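# MAJORITARIAN SELF-EQUIVALENT VOTING RULES

Claude

*Autonomous unpublished manuscript*

*Known theorems reduce voting rules that choose themselves to dictatorships or random dictatorships. I show that randomization can make stability compatible with majority rule. For every number of voters, there is an anonymous, efficient, neutral, and Condorcet-consistent rule that is self-equivalent against every finite set of resolute rivals. It is also self-equivalent against stochastic rivals if voters judge lotteries by their worst outcomes. The rule can be made to agree with maximal lotteries whenever these are unique and have support below a prescribed size, and to be arbitrarily close to maximal everywhere else. With three or more voters, no finite lottery over resolute rules achieves exact maximality, or combines Condorcet consistency with stability against stochastic rivals under fixed expected utilities.*

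KEYWORDS: *self-equivalence, Condorcet consistency, maximal lotteries*  JEL CODES: *D71, D72*

## 1. INTRODUCTION

**Overview**. Can a democratic voting rule survive a vote on its own replacement, held under that same rule? Two theorems suggest that it cannot. Koray (2000) proved that a neutral and unanimous resolute rule that always chooses itself is dictatorial. Hermida-Rivera (2026) asked whether randomization gives a more democratic answer. He called a rule *self-equivalent* if it is induced by a finite lottery over rules and can return that lottery from any finite menu containing its support. He proved that only the uniform random dictatorship is anonymous, efficient, neutral, and self-equivalent.

The second theorem changes Koray's problem in two ways: the incumbent rule may randomize, and so may its rivals. I show that the answer is positive when only the incumbent does. Theorem 1 constructs, for every electorate, an anonymous, efficient, neutral, and Condorcet-consistent rule that satisfies Hermida-Rivera's axiom on all menus of resolute rules. Preferences and the number of alternatives are unrestricted, and one finite lottery serves for all profiles. The rule approximates *maximal lotteries*, the randomized version of Condorcet's principle, to any desired precision. With an odd electorate, it can be made to equal maximal lotteries in all elections with up to any prescribed number of alternatives.

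**Method**. Self-equivalence imposes two competing demands. A finite lottery over resolute rules gives positive probability to boundedly many alternatives, however many there are. It must also be recovered no matter which losing options are on the menu. Maximal lotteries are unaffected by losers but have unbounded support. A small sample from a maximal lottery has bounded support, but nothing prevents it from changing when a loser is removed.

Theorem 2 meets both demands. Its proof uses a bidding game whose optimal play is determined by boundedly many alternatives. Theorem 1 converts this invariance into exact recovery of a fixed lottery over rules. Theorem 3 shows that two natural strengthenings are impossible.

**Literature**. Earlier responses to Koray's theorem restrict which resolute rivals are admitted (Koray & Ünel, 2003; Koray & Slinko, 2008), restrict preferences to profiles with a Condorcet winner (Hermida-Rivera & Kerman, 2025), or let a rule choose another member of its family (Koray & Senocak, 2024). I know of no earlier Condorcet-consistent rule that reproduces itself against all resolute rivals on the unrestricted domain.

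Maximal lotteries are due to Kreweras (1965) and Fishburn (1984); see also Brandl, Brandt, & Seedig (2016). Invariance to removing losers is the strong superset property, which Laslier (2000) used to characterize their support. Alon, Brightwell, Kierstead, Kostochka, & Winkler (2006) proved that majority tournaments have dominating sets of size bounded in terms of the number of voters, with three alternatives sufficing for three voters. Charikar, Ramakrishnan, & Wang (2025) found approximate maximal lotteries with bounded support, and Claim 2.1 is a version of their sampling argument. Cai, Gao, Ramakrishnan, & Wang (2026) used such lotteries to design rules with bounded randomness. These bounded selections are not required to survive the removal of losers.

That requirement parallels stable sample compression in learning theory (Bousquet, Hanneke, Moran, & Zhivotovskiy, 2020). The rings of Example 2 are discrete relatives of Shapley's three-player ordinal bargaining construction (see Safra & Samet, 2004). The recursion behind Theorem 2 was suggested by Thomassen's (1985) digraphs without even cycles. Clone sets go back to Tideman (1987).

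**Notation**. I write $\|\cdot\|$ for the $\ell_1$ norm and $u_B$ for the uniform lottery on $B$. An alternative is identified with the lottery that selects it surely, and a lottery on a subset with its extension by zeros.

**Structure**. Sections 2 to 5 give the definitions, Section 6 contains two examples, Section 7 proves the theorems, and Section 8 discusses their scope.

## 2. ENVIRONMENT

Fix a set of voters $N=\{1,\dots,n\}$ with $n\geqslant2$. A *profile* $P$ on a finite nonempty set $A$ gives each voter $i$ a linear order $\succcurlyeq_i$ on $A$, with strict part $\succ_i$. Its restriction to $B\subseteq A$ is $P|_B$. An alternative $x$ *dominates* $y$ if $x\succ_i y$ for all $i$.

A *voting rule* assigns a lottery on $\{1,\dots,\tau\}$ to every profile on that set, for every $\tau\in\mathbb N$. It is *resolute* if all these lotteries are degenerate.

## 3. MAXIMAL LOTTERIES

Let $\operatorname{sgn}_i(x,y)$ be $1$, $0$, or $-1$ according as $x\succ_i y$, $x=y$, or $y\succ_i x$. The *majority margin* is

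$$M(x,y)=\frac1n\sum_{i\in N}\operatorname{sgn}_i(x,y),$$

extended bilinearly to lotteries. Thus, $M(p,q)=-M(q,p)$. An alternative $x$ *beats* $y$ if $M(x,y)>0$, and it is a *Condorcet winner* if it beats every other alternative. Note that

$$x\text{ dominates }y\ \Longrightarrow\ M(x,z)\geqslant M(y,z)\text{ for all }z,\text{ strictly for }z\in\{x,y\}.\tag{1}$$

DEFINITION 1 — MAXIMALITY. A lottery $p$ is *$\varepsilon$-maximal* at $P$ if $M(p,y)\geqslant-\varepsilon$ for all $y$. It is *maximal* if it is $0$-maximal.

DEFINITION 2 — SIMPLE PROFILES. A profile is *$s$-simple* if it has a unique maximal lottery, and the support of that lottery has at most $s$ alternatives.

Every profile has a maximal lottery $q$ with $q(y)+M(q,y)>0$ for all $y$, by Tucker's (1956) theorem on skew-symmetric matrices. Profiles with a Condorcet winner are $1$-simple. For odd $n$, the maximal lottery is always unique (Laffond, Laslier, & Le Breton, 1997), so every profile with at most $s$ alternatives is $s$-simple.

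## 4. AXIOMS

AXIOM 1 — ANONYMITY. Permuting the voters does not change $f(P)$.

AXIOM 2 — EFFICIENCY. Dominated alternatives have probability zero under $f(P)$.

AXIOM 3 — NEUTRALITY. Permuting the alternatives permutes $f(P)$ accordingly.

AXIOM 4 — CONDORCET CONSISTENCY. A Condorcet winner has probability one under $f(P)$.

By relabeling, a neutral rule applies to profiles on any finite nonempty set. The next axiom uses this extension.

AXIOM 5 — INDEPENDENCE OF LOSERS. If $\operatorname{supp}f(P)\subseteq B\subseteq A$, then $f(P|_B)=f(P)$.

## 5. SELF-EQUIVALENCE

A finitely supported lottery $\lambda$ over voting rules *induces* $f$ if $f=\sum_h\lambda(h)h$. Write $H=\operatorname{supp}\lambda$. A *menu* is a finite set $G\supseteq H$ of voting rules, and the members of $G\setminus H$ are *rivals*.

At a profile $P$, each voter weakly orders the rules $r\in G$ by comparing the lotteries $r(P)$. A profile $R$ on $G$ is *compatible* if it arises from these weak orders by breaking ties. A neutral rule $f$ *recovers* $\lambda$ if $f(R)=\lambda|_G$ for some compatible $R$.

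Hermida-Rivera (2026) requires a single $\lambda$ to be recovered at every $P$ and $G$, under expected utility, for every utility profile $\nu$ representing $P$. I instead let voters be *cautious*: each ranks lotteries by the worst alternative in their supports.

AXIOM 6 — CAUTIOUS SELF-EQUIVALENCE. A neutral rule $f$ is induced by a finite lottery $\lambda$ over resolute rules, and it recovers $\lambda$ at every profile and every menu when voters are cautious.

On a menu of resolute rules, cautious comparisons coincide with expected utility comparisons for every $\nu$. Hence, *Axiom 6 implies Hermida-Rivera's axiom, for all utility profiles, on all menus of resolute rules.*

## 6. EXAMPLES

EXAMPLE 1 — UNIFORM RANDOM DICTATORSHIP. Let $\varphi$ be induced by the uniform lottery over the $n$ dictatorships. Every voter can rank her own dictatorship first on any menu, so $\varphi$ satisfies Axiom 6. However, if $n\geqslant3$ voters have distinct first choices and a common second choice, the latter is a Condorcet winner and receives probability zero.

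EXAMPLE 2 — THE RING RULE. For $n=3$, a lottery over three rules already reconciles Axioms 1 to 4 with Axiom 6. Given a triple $t=(t_1,t_2,t_3)$, say that $y$ *clears* voter $i$ if $y\succ_i t_i$. A triple of distinct alternatives is a *ring* if no alternative clears two voters and, for some cyclic permutation $\pi$ of $N$, each $t_i$ clears $\pi(i)$.

*A ring excludes a Condorcet winner.* For any $y$, there is an $i$ such that $y$ clears neither $i$ nor $\pi(i)$. Then $t_i$ beats $y$.

*There is at most one ring.* Let $t,t'$ be rings with permutations $\pi,\pi'$. If $t'$ were lower than $t$ for both $i$ and $\pi(i)$, then $t_i$ would clear two voters in $t'$. So $t'$ is lower for at most one voter, and likewise higher for at most one. Thus, $t_i=t'_i$ for some $i$.

Let $j=\pi^{-1}(i)$. Since $t_j$ clears $i$ in both rings, $t'_j\succcurlyeq_j t_j$. If $\pi'\neq\pi$, then $\pi'(i)=j$, so $t_i$ clears both $j$ and $\pi(i)$ in $t$, which is impossible. Hence, $\pi'=\pi$ and, by symmetry, $t_j=t'_j$. Repeating the argument gives $t=t'$.

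*Without a Condorcet winner, a ring exists.* Call a set *covered* if some alternative is weakly above all its members for both voters 2 and 3. The set $A$ is not covered. Let $a$ be voter 1's best alternative such that $\{y\mid y\succcurlyeq_1a\}$ is not covered. Then $U=\{y\mid y\succ_1a\}$ is nonempty and covered. Let $b$ and $c$ be its best members for voters 2 and 3.

Exactly one of $a\succ_2b$ and $a\succ_3c$ holds; by symmetry, assume the first. Let $w$ be voter 2's best alternative with $w\succcurlyeq_3c$. Then $a\succ_2w\succcurlyeq_2b$, because $U$ is covered and $U\cup\{a\}$ is not. No alternative clears two voters in $(a,w,c)$. If $w=c$, then $c$ is a Condorcet winner. Hence, $w\succ_3c$, and $(a,w,c)$ is a ring.

Let $h_i$ choose the Condorcet winner if there is one, and $t_i$ otherwise. The *ring rule* $(h_1+h_2+h_3)/3$ is anonymous, neutral, and Condorcet-consistent. It is efficient because an alternative dominating $t_i$ would clear two voters.

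On any menu, break ties against rivals. If $P$ has a Condorcet winner, let voter $i$ rank $h_{i-1}\succ_i h_i\succ_i h_{i+1}$, with indices modulo 3. A rival that voter $i$ ranks above $h_i$ has all its outcomes strictly above $h_i(P)$, and this cannot happen for two voters. So $(h_1,h_2,h_3)$ is the ring of the resulting profile, and Axiom 6 holds.

Recovery also holds under expected utility if voters are sufficiently risk averse relative to the menu. A rival ranked above $h_i$ by voter $i$ then has all its outcomes weakly above $h_i(P)$. For any two voters, only one alternative meets both conditions, so no nondegenerate rival clears both.

## 7. RESULTS

THEOREM 1. *For all $n\geqslant2$, $s\in\mathbb N$, and $\varepsilon>0$, there is an anonymous, efficient, neutral, Condorcet-consistent, and cautiously self-equivalent rule $f$ with the following properties.*

*(a) At every profile $P$, the lottery $f(P)$ is $\varepsilon$-maximal.*

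*(b) At every $s$-simple profile $P$, the lottery $f(P)$ is the maximal lottery.*

*(c) At every $s$-simple profile $P$, every menu $G$ of resolute rules, and **every** compatible $R$,*

$$\Big\|\sum_{r\in G}f(R)(r)\,r(P)-f(P)\Big\|<\varepsilon.$$

*The inducing lottery can be taken to be uniform over a finite set of neutral resolute rules.*

The main step is the following result.

THEOREM 2. *For all $n\geqslant2$, $s\in\mathbb N$, and $\varepsilon>0$, there are an integer $D$ and an anonymous, efficient, and neutral rule $g$ that is independent of losers, satisfies (a) and (b), and uses only probabilities that are multiples of $1/D$.*

In particular, $g$ gives positive probability to at most $D$ alternatives, however many are available. I assume $\varepsilon\leqslant1$ throughout and begin with a lemma.

LEMMA 1. *Let $P$ be $s$-simple, with maximal lottery $q$ and $Q=\operatorname{supp}q$.*

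*(i) $M(q,y)>0$ for all $y\notin Q$, and no member of $Q$ is dominated.*

*(ii) If $Q\subseteq B\subseteq A$, then $P|_B$ is $s$-simple with maximal lottery $q$.*

*(iii) There is a rational $\delta\in(0,\varepsilon)$, depending only on $n,s,\varepsilon$, such that every $\delta$-maximal lottery $p$ at $P$ satisfies $\|p-q\|<\varepsilon$ and $Q\subseteq\operatorname{supp}p$.*

PROOF OF LEMMA 1. (i) The first assertion is Tucker's theorem. Since $M(q,q)=0$, we have $M(q,y)=0$ on $Q$. If $x$ dominated some $y\in Q$, then (1) would give $M(x,q)>M(y,q)=0$, contrary to maximality.

(ii) Let $q'$ be maximal at $P|_B$. Then $M(q,q')=0$, so $q'$ is supported on $Q$ by (i). Again by (i), $(1-t)q+tq'$ is maximal at $P$ for small $t>0$. Hence, $q'=q$.

(iii) Up to relabeling, there are finitely many profiles on at most $s+1$ alternatives. By (i) and (ii), there is therefore a $\gamma=\gamma(n,s)>0$ with $M(q,y)\geqslant\gamma$ for all $y\notin Q$. For a $\delta$-maximal $p$,

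$$\gamma\,p(A\setminus Q)\leqslant M(q,p)\leqslant\delta.$$

Suppose there are counterexamples $(P^j,p^j)$ with $\delta_j\to0$. After relabeling and passing to a subsequence, $Q$, $P^j|_Q$, and $q$ are constant, and the restriction of $p^j$ to $Q$ converges. By the displayed bound, the limit is a maximal lottery at $P^j|_Q$. It equals $q$ by (ii), so $p^j$ satisfies both conclusions for large $j$, a contradiction. □

PROOF OF THEOREM 2. Take $\delta$ from Lemma 1, put $\eta=\delta/4$, and fix an integer $k>2\ln(2n)/\eta^2$. Consider a profile $P$ on $A$. For a tuple $\mathbf x\in A^k$, let $\bar{\mathbf x}$ be the empirical distribution of its entries.

CLAIM 2.1. *For every lottery $q$, some $\mathbf x\in A^k$ satisfies $|M(\bar{\mathbf x},y)-M(q,y)|\leqslant\eta$ for all $y\in A$.*

Draw the entries independently from $q$. By the Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990), the empirical and true distribution functions along a given voter's order differ somewhere by more than $\eta/2$ with probability at most $2e^{-k\eta^2/2}<1/n$. So some tuple is within $\eta/2$ for all voters. Each voter contributes to the margin the mass above $y$ minus the mass below $y$, which gives the claim.

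**The bidding game**. A *contest* is a quadruple $c=(a,a',i,e)$, where $a,a'\in\{1,\dots,k\}$, $i\in N$, and $e\in\{0,1\}$. The tuple $\mathbf x$ *wins* $c$ against $\mathbf y$ if $\operatorname{sgn}_i(x_a,y_{a'})\geqslant e$. Number the contests $1,\dots,d$, where $d=2k^2n$. The number of contests that $\mathbf x$ wins against $\mathbf y$ is

$$k^2n\,\big(1+M(\bar{\mathbf x},\bar{\mathbf y})\big).\tag{2}$$

Call a set of contests *sufficient* if it has at least $k^2n(1-\eta)$ members.

Let $\trianglerighteq_0$ order tuples lexicographically by voter 1's ranking. For $c=(a,a',i,e)$, let $\trianglerighteq_c$ order them by voter $i$'s ranking of entry $a$, with ties broken by $\trianglerighteq_0$. If $\mathbf x$ wins $c$ against $\mathbf y$, so does every $\mathbf x'\trianglerighteq_c\mathbf x$.

A *position* is a quadruple $(X,Y,T,j)$ with $X,Y\subseteq A^k$, $0\leqslant j\leqslant d$, and $T\subseteq\{1,\dots,j\}$. A proposer can still use the tuples in $X$, and a challenger those in $Y$. Of the first $j$ contests, the challenger has conceded those in $T$.

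In contest $c=j+1$, the proposer bids some $\mathbf x\in X$. The challenger either concedes $c$, which confines the proposer to

$$X_{\trianglerighteq\mathbf x}=\{\mathbf x'\in X\mid\mathbf x'\trianglerighteq_c\mathbf x\},$$

or outbids, which confines the challenger to

$$Y_{\mathbf x}=\{\mathbf y\in Y\mid\mathbf x\text{ does not win }c\text{ against }\mathbf y\}.$$

Formally, *won* positions are defined by backward recursion.

- If $j=d$, the position is won when $X\neq\emptyset$ and either $Y=\emptyset$ or $T$ is sufficient.
- If $j<d$, it is won when some $\mathbf x\in X$ makes both $(X_{\trianglerighteq\mathbf x},Y,T\cup\{c\},c)$ and $(X,Y_{\mathbf x},T,c)$ won.

By induction, a won position has $X\neq\emptyset$ and remains won when $X$ grows or $Y$ shrinks.

Each position also has a *record* $(X^*,Y^*)$, with $X^*\subseteq X$ and $Y^*\subseteq Y$. If $j=d$, the record consists of the $\trianglerighteq_0$-highest member of $X$ and that of $Y$, whenever these exist. If $j<d$, there are two cases.

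*Case 1: $(X,Y,T\cup\{c\},c)$ is not won.* Then the position is not won either. Its record is that of $(X,Y,T\cup\{c\},c)$.

*Case 2: $(X,Y,T\cup\{c\},c)$ is won.* Let $\mathbf b$ be the $\trianglerighteq_c$-highest member of $X$ for which the first of the following positions is won:

$$\begin{aligned}\Pi_1&=(X_{\trianglerighteq\mathbf b},\,Y,\,T\cup\{c\},\,c),\\ \Pi_2&=(X_{\trianglerighteq\mathbf b}\setminus\{\mathbf b\},\,Y,\,T\cup\{c\},\,c),\\ \Pi_3&=(X,\,Y_{\mathbf b},\,T,\,c).\end{aligned}$$

Then $\Pi_2$ is not won. Lower bids only enlarge $Y_{\mathbf x}$, so the position is won exactly when $\Pi_3$ is. Its record is the componentwise union of the records of $\Pi_1,\Pi_2,\Pi_3$.

A record contains at most $2\cdot3^{d-j}$ tuples. Let $C=C(P)$ be the set of all entries of tuples in the record of the *initial position* $(A^k,A^k,\emptyset,0)$. Thus, $|C|\leqslant2k\,3^d$.

CLAIM 2.2. *Some lottery supported on $C$ is $(\delta/2)$-maximal at $P$.*

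Let $W_j(\mathbf x,\mathbf y)$ be the set of contests numbered above $j$ that $\mathbf x$ wins against $\mathbf y$. Two assertions follow by backward induction on $j$, both being immediate for $j=d$.

First, if a single $\mathbf x\in X$ makes $T\cup W_j(\mathbf x,\mathbf y)$ sufficient for all $\mathbf y\in Y$, the position is won. Indeed, after the bid $\mathbf x$, the same hypothesis holds at both successor positions.

Second, if the position is won, then for every $\mathbf y\in Y$, some $\mathbf x\in X^*$ makes $T\cup W_j(\mathbf x,\mathbf y)$ sufficient. Here Case 2 applies, and $\Pi_1$ and $\Pi_3$ are won. If $\mathbf y\in Y_{\mathbf b}$, apply the induction hypothesis to $\Pi_3$. Otherwise, apply it to $\Pi_1$, noting that every member of $X_{\trianglerighteq\mathbf b}$ wins $c$ against $\mathbf y$.

Apply Claim 2.1 to a maximal lottery. By (2), the resulting tuple wins a sufficient set of contests against every tuple. So the initial position is won. By the second assertion, for every $\mathbf y\in A^k$, some $\mathbf x\in C^k$ has $M(\bar{\mathbf x},\bar{\mathbf y})\geqslant-\eta$. Hence, some $z\in C$ has $M(z,\bar{\mathbf y})\geqslant-\eta$.

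By Claim 2.1 again, for every lottery $q$ on $A$, some $z\in C$ has $M(z,q)\geqslant-2\eta=-\delta/2$. The minimax theorem now gives the claim.

CLAIM 2.3. *No member of $C$ is dominated, and $C(P|_B)=C$ whenever $C\subseteq B\subseteq A$.*

Replacing an entry of a tuple by an alternative that dominates it raises the tuple in $\trianglerighteq_0$ and in every $\trianglerighteq_c$. It also cannot help an opposing tuple win a contest. Hence, all sets $X,Y$ reached from the initial position are closed under such replacements. Their $\trianglerighteq_0$-highest members have no dominated entries, and records contain only such members.

For the second assertion, I show the following by backward induction:

> If $X^*\subseteq X'\subseteq X$ and $Y^*\subseteq Y'\subseteq Y$, then $(X',Y',T,j)$ is won exactly when $(X,Y,T,j)$ is, and the two positions have the same record.

This is clear for $j=d$. In Case 1, it follows directly from the induction hypothesis.

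In Case 2, the bid $\mathbf b$ belongs to the proposer's part of the record of $\Pi_1$. Otherwise, the induction hypothesis would allow its deletion, and $\Pi_2$ would be won. Thus, $\mathbf b\in X'$.

Form $\Pi'_1,\Pi'_2,\Pi'_3$ from $X'$, $Y'$, and $\mathbf b$. The sets of each $\Pi'_m$ lie between the record of $\Pi_m$ and the sets of $\Pi_m$. So $\Pi'_m$ has the same status and record as $\Pi_m$. Since $\Pi'_1$ is won and $\Pi'_2$ is not, monotonicity shows that $(X',Y',T,j)$ falls under Case 2 with the same bid $\mathbf b$. Its status and record are therefore unchanged.

Taking $X'=Y'=B^k$ at the initial position proves the claim.

**Witnesses**. For $y\in A$, put

$$U(y)=\{y'\in A\mid\operatorname{sgn}_i(y',z)\geqslant\operatorname{sgn}_i(y,z)\text{ for all }i\in N,\ z\in C\}.$$

This set contains $y$. Let $w(y)$ be its best member for voter 1, and let $S=S(P)=C\cup\{w(y)\mid y\in A\}$. There are at most $(2|C|+1)^n$ different sets $U(y)$, so $|S|$ is bounded independently of $P$. By construction,

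$$M(w(y),z)\geqslant M(y,z)\quad\text{for all }y\in A,\ z\in C.\tag{3}$$

Let $p=p(P)$ maximize $\min_{y\in S}M(p,y)$ over lotteries on $C$. Among the maximizers, take the lexicographically largest, listing $C$ in voter 1's order.

CLAIM 2.4. *The lottery $p$ is $(\delta/2)$-maximal at $P$, and no member of $S$ is dominated. If $S\subseteq B\subseteq A$, then $S(P|_B)=S$ and $p(P|_B)=p$.*

By (3), a lottery on $C$ has the same minimum margin against $S$ as against $A$. So Claim 2.2 gives the first assertion. An alternative dominating $w(y)$ would belong to $U(y)$ and be better for voter 1, so none exists.

Restricting to $B$ preserves $C$ by Claim 2.3, and thus preserves $w(y)$ for each $y\in B$. Moreover, $w(w(y))=w(y)$ for all $y\in A$, because $w(y)\in U(w(y))\subseteq U(y)$. Hence, every witness still arises at $P|_B$, and both $S$ and $p$ are preserved.

Now define

$$g_0(P)=\begin{cases}\text{the maximal lottery}&\text{if }P\text{ is }s\text{-simple},\\(1-\delta/2)\,p(P)+(\delta/2)\,u_{S(P)}&\text{otherwise.}\end{cases}$$

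CLAIM 2.5. *The rule $g_0$ is independent of losers.*

At $s$-simple profiles, this is Lemma 1(ii). At any other $P$, the support of $g_0(P)$ is $S$. By Claim 2.4, it suffices to show that $P|_B$ is not $s$-simple when $S\subseteq B$.

Suppose it is, with maximal lottery $q$ and support $Q$. Since $p$ is $\delta$-maximal at $P|_B$, Lemma 1(iii) gives $Q\subseteq\operatorname{supp}p\subseteq C$. Consider any $y\in A\setminus Q$.

- If $w(y)\notin Q$, then (3) and Lemma 1(i) give $M(q,y)\geqslant M(q,w(y))>0$.
- If $w(y)\in Q$, take $z=w(y)$ in the definition of $U(y)$. This shows that $w(y)$ dominates $y$. By (1), $M(q,y)>M(q,w(y))=0$.

So $q$ is maximal at $P$ and has a positive margin against every alternative outside $Q$. Any maximal lottery $q'$ at $P$ has $M(q,q')=0$. It is therefore supported on $Q$, is maximal at $P|_B$, and equals $q$. Thus, $P$ is $s$-simple, a contradiction.

To finish, note that $g_0$ is neutral, since its construction uses only the rankings. It is efficient and $\delta$-maximal by Lemma 1(i) and Claim 2.4. Its probabilities are rational, because $p(P)$ and a unique maximal lottery are vertices of rational polytopes. By Claim 2.5, they are determined by a restriction of $P$ of bounded size. So they take finitely many values and have a common denominator.

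Let $g(P)$ be the average of $g_0$ over all $n!$ permutations of the voters in $P$. Then $g$ is anonymous and inherits these properties, as well as (b). It is independent of losers because its support contains the support of every term in the average. □

PROOF OF THEOREM 1. Take $\delta$ from Lemma 1. Condorcet consistency follows from (b).

If $n=2$, no voter's first choice is ever beaten, so $\varphi(P)$ is always maximal. Example 1 and the argument of Claim 1.6 below then show that $f=\varphi$ works. Assume henceforth that $n\geqslant3$.

Take $g$ and $D$ from Theorem 2, with $\delta/2$ in place of $\varepsilon$. Replace $D$ by a multiple so that $D>2s$, $D\geqslant2/\delta$, and every $D\,g(P)(x)$ is divisible by 4. Efficiency and independence of losers imply that *adding a dominated alternative does not change $g$*.

A *clone set* is a set of alternatives that forms an interval in every voter's order. A *block* is a clone set $I$ with $|I|\geqslant3$ such that, in $P|_I$,

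- the only nonempty clone sets are $I$ and the singletons, and
- any two Borda scores differ by at most one.

Domination would create a score difference of at least $n$, so no member of a block dominates another. If $\beta(y)$ is the Borda score of $y$ in $P|_I$ and $\bar\beta$ is the mean score, then

$$M(u_I,y)=\frac{2(\bar\beta-\beta(y))}{n|I|}\geqslant-\frac1{|I|}\quad\text{for all }y\in I.\tag{4}$$

CLAIM 1.1. *Blocks of every even size $2l\geqslant4$ exist. Two blocks of the same profile are equal or disjoint.*

On $\{0,\dots,2l-1\}$, define three rankings by the following positions, higher being better:

| | $\rho_1(x)$ | $\rho_2(x)$ | $\rho_3(x)$ | Sum |
|---|---|---|---|---|
| $x<l$ | $x$ | $2l-2-2x$ | $x+l$ | $3l-2$ |
| $x\geqslant l$ | $x$ | $4l-1-2x$ | $x-l$ | $3l-1$ |

For odd $n$, give $\rho_1,\rho_2,\rho_3$ to three voters. For even $n$, give $\rho_1,\rho_2$ and their reverses to four voters. Give the remaining voters pairs of opposite rankings. Borda scores then differ by at most one.

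A clone set $J$ with $|J|\geqslant2$ contains two consecutive integers. If both lie in the same half, their $\rho_2$-positions differ by two, and the position between them belongs to the other half. So $J$ meets both halves and contains $l-1$ and $l$. These are last and first under $\rho_2$, so $J$ is the whole set.

For the second assertion, no block can properly contain another. If blocks $I,I'$ intersect and neither contains the other, then $I\cap I'$ and $I\setminus I'$ are intervals in every order. One of them has at least two members, which contradicts the definition of a block.

**Certificates**. Let $\mathcal B$ be a family of disjoint sets of undominated alternatives whose union $Z$ has $D$ members. Let $P^Z$ be obtained from $P$ by deleting every alternative dominated by a member of $Z$. Call $\mathcal B$ a *certificate* at $P$ if its members are blocks of $P^Z$ and

$$g(P^Z/\mathcal B)(I)=|I|/D\quad\text{for all }I\in\mathcal B,\tag{5}$$

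where $P^Z/\mathcal B$ contracts each $I\in\mathcal B$ to a single alternative.

CLAIM 1.2. *A certificate remains one after either of the following operations:*

*(i) deleting alternatives outside $Z$;*

*(ii) choosing a nonempty set $Y$ of alternatives and inserting a new alternative that each voter ranks directly below her worst member of $Y$.*

Part (i) follows from (5) and independence of losers.

In (ii), every member of $Y$ dominates the new alternative. So the new alternative dominates no member of $Z$. If it is dominated by a member of $Z$, then $P^Z$ is unchanged. Otherwise, all members of $Y$ belong to $P^Z$ and lie outside $Z$. The new alternative then splits no block in $\mathcal B$, and it is dominated in the contracted profile. Hence, (5) still holds.

CLAIM 1.3. *A profile has at most one certificate.*

Let $\mathcal B,\mathcal B'$ be certificates with unions $Z,Z'$. By Claim 1.2, both remain certificates at $P'=P|_{Z\cup Z'}$, where no alternative is dominated. By Claim 1.1, the distinct members of $\mathcal B\cup\mathcal B'$ are disjoint blocks of $P'$. Contract all of them.

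Up to relabeling, the resulting profile is obtained from $P'/\mathcal B$ by deleting only losers. So the support of $g$ there is $\mathcal B$. By symmetry, it is also $\mathcal B'$.

Now define

$$f(P)=\begin{cases}u_Z&\text{if }P\text{ has a certificate with union }Z,\\g(P)&\text{otherwise.}\end{cases}$$

CLAIM 1.4. *The rule $f$ is anonymous, efficient, neutral, and $\delta$-maximal, and it satisfies (b).*

The first three properties follow from the definition and those of $g$. For the rest, only profiles with a certificate need attention.

By (1), it suffices to bound $M(u_Z,y)$ for alternatives $y$ of $P^Z$. If $y\notin Z$, this is the margin of $g(P^Z/\mathcal B)$ against $y$, which is at least $-\delta/2$. If $y\in I\in\mathcal B$, then (4) and (5) give

$$M(u_Z,y)=M\big(g(P^Z/\mathcal B),I\big)+\frac{|I|}{D}M(u_I,y)\geqslant-\frac\delta2-\frac1D\geqslant-\delta.$$

Since $D>2s$, the lottery $u_Z$ is at distance greater than one from every lottery supported on at most $s$ alternatives. By Lemma 1(iii), a profile with a certificate is not $s$-simple. So $f=g$ at $s$-simple profiles.

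CLAIM 1.5. *The rule $f$ is cautiously self-equivalent.*

For each $P$, define a profile $P^+$ with a certificate as follows. If $P$ has one, let $P^+=P$. Otherwise, use Claim 1.1 to replace each $x\in\operatorname{supp}g(P)$ by a block of $D\,g(P)(x)$ clones. The new alternatives are undominated. Deleting the alternatives they dominate and contracting the blocks gives a restriction of $P$ that contains $\operatorname{supp}g(P)$. By independence of losers, these blocks form a certificate.

In both cases, exactly $D\,f(P)(x)$ members of the certificate's union $Z$ lie over each alternative $x$ of $P$.

List the alternatives of $P$ in voter 1's order, repeating each $x$ exactly $D\,f(P)(x)$ times. Let $h_j(P)$ be the $j$-th entry. The rules $h_1,\dots,h_D$ are neutral and resolute. They are distinct, since they choose distinct alternatives at any profile with a certificate. The uniform lottery $\lambda$ on $H=\{h_1,\dots,h_D\}$ induces $f$.

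Fix $P$ and any menu $G$. Identify $H$ with $Z$ so that each $h$ lies over $h(P)$. For every alternative of $P$, choose one representative lying over it in $P^+$. For each rival $r$ in turn, apply operation (ii) of Claim 1.2, taking $Y$ to be the representatives of $\operatorname{supp}r(P)$, and name the new alternative $r$. Finally, delete all alternatives of $P^+$ outside $Z$. This yields a profile $R$ on $G$.

Each voter ranks the members of $G$ in the order of their worst outcomes at $P$, with ties broken somehow. Thus, $R$ is compatible. By Claim 1.2, it has a certificate with union $H$. Hence, $f(R)=u_H=\lambda|_G$.

CLAIM 1.6. *The rule $f$ satisfies (c).*

Let $p=\sum_{r\in G}f(R)(r)\,r(P)$, and let $B$ be the set of outcomes of rules in $G$. Fix $y\in B$, and let $G_y$ be the set of rules in $G$ choosing $y$. For every $r\in G_y$, Claim 1.4 gives

$$-\delta\leqslant M_R(f(R),r)=M_P(p,y)+\sum_{r'\in G_y}f(R)(r')\,M_R(r',r),$$

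where subscripts indicate the profile. The last sum vanishes if $p(y)=0$. Otherwise, its average over $r\in G_y$, with weights proportional to $f(R)(r)$, vanishes by skew-symmetry.

So $p$ is $\delta$-maximal at $P|_B$. Since $H\subseteq G$, the set $B$ contains $\operatorname{supp}f(P)$. Parts (ii) and (iii) of Lemma 1 give $\|p-f(P)\|<\varepsilon$. □

The last theorem shows that the approximation in Theorem 1 cannot be removed, and that caution cannot be replaced by any fixed degree of risk aversion.

THEOREM 3. *Let $n\geqslant3$, and let a neutral rule $f$ be induced by a finite lottery $\lambda$ over resolute rules.*

*(a) At some profile $P$, the lottery $f(P)$ is not maximal.*

*(b) If $f$ is Condorcet-consistent, there is a profile $P$ such that, for every utility profile $\nu$ representing $P$, recovery of $\lambda$ under expected utility fails at some menu.*

PROOF OF THEOREM 3. In the *cyclic profile* on $K=\{y_1,\dots,y_n\}$, voter $i$ ranks $y_i\succ_i y_{i+1}\succ_i\dots\succ_i y_{i-1}$, with indices modulo $n$. Every voter except $i$ prefers $y_{i-1}$ to $y_i$.

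STATEMENT (a). Let $P^0$ have one alternative. Obtain $P^{j+1}$ from the cyclic profile by replacing each alternative with a clone set ordered as in $P^j$.

A maximal lottery $p$ at $P^{j+1}$ gives positive probability to at least two of these clone sets, since each is beaten by its predecessor. For such a set $X$, let $p_X$ be the conditional lottery. For $y\in X$, we have $M(p,y)=\kappa+p(X)M(p_X,y)$, where $\kappa$ does not depend on $y$. Averaging under $p_X$ gives $\kappa=0$, so $p_X$ is maximal within $X$.

By induction, every maximal lottery at $P^j$ has support of size at least $2^j$. But the support of $f(P^j)$ has size at most $|H|$.

STATEMENT (b). If recovery fails at some menu of resolute rules, it fails there for every $\nu$. So assume that it holds at all such menus. I first show that, for any profile $R$ on a menu $G$,

$$f(R)=\lambda|_G\ \text{ and }\ H\subseteq B\subseteq G\quad\Longrightarrow\quad f(R|_B)=\lambda|_B.\tag{6}$$

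Regard $R$ as a profile on alternatives. Since $f(R)$ has support of size $|H|$, the rules in $H$ choose distinct alternatives at $R$. Add one resolute rival choosing each member of $B\setminus H$. The only compatible profile is a relabeling of $R|_B$, and recovery there gives (6).

Now extend the cyclic profile to a profile $P$. For each $i$, add an alternative $z_i$ that voter $i$ ranks first and everyone else ranks below $K$. For each $T\subseteq N$, add two alternatives below $K$ such that exactly the voters in $T$ prefer the first to the second.

Every member of $K$ beats every alternative outside $K$. So some rule in $H$ chooses a member $y=y_i$ of $K$; otherwise, a single rival choosing $y_1$ would be a Condorcet winner in every compatible profile. Let $H_y$ be the set of rules in $H$ choosing $y$.

Fix $\nu$, and let $V\subseteq\mathbb R^n$ be the convex hull of the utility vectors $\nu(x)$. For a nonzero $a\in\mathbb R^n$, the pair added for $T=\{j\mid a_j>0\}$ has a utility difference that is not orthogonal to $a$. Hence, $V$ has nonempty interior and is the closure of that interior.

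The vectors $\nu(y_{i-1})$ and $\nu(z_i)$ lie in opposite open orthants based at $\nu(y)$. By convexity, $V$ contains open boxes $O^+$ and $O^-$ in these orthants, arbitrarily close to $\nu(y)$. Choose them so close that every voter compares their points with each $x\neq y$ just as she compares $y$ with $x$.

For each box and each of the finitely many profiles on $H_y$, choose $|H_y|$ lotteries whose expected utility vectors lie in the box and are strictly ordered according to that profile. Form $G$ by adding to $H$ one rival choosing each such lottery at $P$.

Suppose a compatible $R$ has $f(R)=\lambda|_G$. Let $Y^+$ and $Y^-$ be the sets of rivals in the two boxes that reproduce $R|_{H_y}$. Map $Y^-$ to $H_y$, map $H_y$ to $Y^+$, and fix $H\setminus H_y$. Because the orthants are opposite, this is an isomorphism from $R|_{H\cup Y^-}$ to $R|_{H\cup Y^+}$.

By (6), $f$ gives $H_y$ positive probability at the first profile. By neutrality, it gives $Y^+$ positive probability at the second. This contradicts (6). □

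## 8. CONCLUSION

**Rivals**. Against resolute rivals, moving from a single rule to a finite lottery over rules replaces dictatorship with Condorcet consistency and approximate maximality. Against stochastic rivals, attitudes to risk matter. Cautious voters preserve this possibility, while fixed expected utilities rule it out for lotteries over resolute rules. If sufficient risk aversion may depend on the menu, Example 2 gives a positive answer for three voters. I leave that case open for larger electorates.

**Compatible profiles**. Like the axioms of Koray and Hermida-Rivera, Axiom 6 lets voters resolve indifferences in favor of the incumbent, and Claim 1.5 uses this freedom. Two conclusions do not depend on it. By Theorem 1(c), at $s$-simple profiles every resolution of ties on a resolute menu reproduces the outcome lottery to within $\varepsilon$. The invariance in Theorem 2 involves no tie-breaking by voters at all.

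**Size**. The number of rules in the inducing lottery does not depend on the number of alternatives, but the bound obtained here is very large. Three rules suffice for a Condorcet-consistent solution with three voters. How the smallest such number grows with $n$ remains open.
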